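\documentclass[12pt,a4paper,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\swapnumbers
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defi}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\A}{\mathcal{A}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\clos}{clos}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\hgt}{ht}

\begin{document}

\title{Boundary orders and the classification\\
of Sturm global attractors\\ under recurrent forcing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We classify the global attractors of the forced scalar parabolic PDE
\begin{equation}
u_t=u_{xx}+f(\omega\cdot t,x,u,u_x) \tag{$*$}
\end{equation}
on $0<x<1$, under Neumann boundary conditions. The forcing $\omega\cdot t$ is
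any minimal flow on a compact metric space $\Omega$. It may be periodic,
quasiperiodic or almost periodic, for example, and it need not be small, slow
or fast. We assume that $f$ is dissipative and that all minimal sets are
hyperbolic.

\medskip\noindent
We prove that the global attractor is topologically conjugate to the product
of $\Omega$ with the Sturm global attractor of an \emph{autonomous} equation.
That attractor is determined by the two orders of the minimal sets at $x=0$
and $x=1$. The autonomous theory obtains the properties of these orders from
the equilibrium ODE, which is not available for $(*)$. We use signed
hemispheres and descendants instead, as introduced by Fiedler and Rocha.
\end{abstract}

\tableofcontents

\section{Introduction}\label{sec1}

We begin with the autonomous equation
\begin{equation}\label{aut}
u_t=u_{xx}+g(x,u,u_x),\qquad 0<x<1,
\end{equation}
in the phase space $X:=\{u\in C^1[0,1]\mid u_x(0)=u_x(1)=0\}$. Let $g\in C^2$
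be dissipative, so that every solution eventually stays in one fixed ball.
The bounded entire solutions then form the compact \emph{Sturm global
attractor} $\A_g$, with flow $S_g(t)$. It consists of equilibria and of
heteroclinic orbits $v\leadsto w$ between them. Let all equilibria be
hyperbolic, with Morse indices $i(v)$.

The \emph{zero number} $z(\varphi)$ counts the strict sign changes of a
profile $\varphi\not\equiv0$. We write $z(\varphi)=j_\pm$ if $z(\varphi)=j$
and $\pm\varphi(0)>0$. We write $v<_\iota w$ if $v<w$ at the boundary
$x=\iota\in\{0,1\}$. The \emph{boundary orders} $h_0,h_1$ list the $N$
equilibria increasingly, and define the permutation $\sigma=\sigma_g$ of Fusco
and Rocha \cite{furo91}:
\begin{equation}\label{sigma}
h_\iota(1)<_\iota\ldots<_\iota h_\iota(N),\qquad \sigma:=h_0^{-1}\circ h_1 .
\end{equation}
We will use three known facts about $\sigma$.

First, $\sigma$ determines the numbers $i_k:=i(h_0(k))$ and
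$z_{kl}:=z(h_0(k)-h_0(l))$. By \cite{furo91,firo96} we have $i_1=z_{1l}=0$
for $l>1$, and
\begin{align}
i_{k+1}&=i_k+(-1)^{k+1}\sign\big(\sigma^{-1}(k+1)-\sigma^{-1}(k)\big),
\label{reci}\\
z_{k+1,l}&=z_{kl}+\tfrac12(-1)^{k+1}\big[
\sign\big(\sigma^{-1}(k+1)-\sigma^{-1}(l)\big)
-\sign\big(\sigma^{-1}(k)-\sigma^{-1}(l)\big)\big],\label{recz}
\end{align}
for $k<N$ and for $k+1<l$, respectively.

Second, a permutation is of the form $\sigma_g$ if, and only if, it is a
\emph{dissipative Morse meander} \cite{firo99}. Dissipative means that $N$ is
odd and that $\sigma$ fixes $1$ and $N$. Morse means that \eqref{reci}
produces $i_k\ge0$. For the meander property, join $\sigma^{-1}(k)$ to
$\sigma^{-1}(k+1)$ by a half-circle, above the real axis for odd $k$ and below
it for even $k$. These half-circles must not cross.

Third, say that an equilibrium $w'$ \emph{blocks} the pair $v,w$ if it lies
strictly between them at $x=0$, and $z(v-w')=z(w'-w)=z(v-w)$. Wolfrum's form
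\cite{wo02} of the connection theorem of \cite{firo96} reads
\begin{equation}\label{wolf}
v\leadsto w\quad\Longleftrightarrow\quad
i(v)>i(w)\ \text{ and no equilibrium blocks } v,w .
\end{equation}

In fact $\sigma_g$ determines $\A_g$ up to orbit equivalence \cite{firo00}.
All these results start from shooting for the ODE $0=v_{xx}+g(x,v,v_x)$.

Fiedler and Rocha have also described the geometry of $\A_g$. The unstable
manifolds form a regular cell complex, and the fast unstable manifolds of $v$
cut the boundary of its cell into \emph{signed hemispheres}
\begin{equation}\label{hemi}
\Sigma^j_\pm(v)=\bigcup\,\{W^u(w)\mid v\leadsto w,\ z(w-v)=j_\pm\},
\qquad 0\le j<i(v);
\end{equation}
see \cite{firo15,firo22}. In \cite{firo22} they recover $h_0$ and $h_1$ from
these hemispheres. They follow a heteroclinic staircase of \emph{descendants}
of $v$, with one equilibrium in a hemisphere of each dimension. The zero
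number relative to a competing equilibrium drops at every step, and a pigeon
hole count shows that there is no room for a competitor. This argument takes
its input from the autonomous theory, but it does not solve any ODE. It is the
starting point of the present paper.

We now let the equation depend on time:
\begin{equation}\label{pde}
u_t=u_{xx}+f(\omega\cdot t,x,u,u_x),\qquad u_x=0\ \text{ at }x=0,1 .
\end{equation}
Here $\omega\cdot t$ is a continuous flow on a compact metric space $\Omega$.
We assume it to be \emph{minimal}: every orbit is dense, and hence so is every
half orbit. The function $(t,x,u,p)\mapsto f(\omega\cdot t,x,u,p)$ is of class
$C^2$. Together with these derivatives, it is jointly continuous in $\omega$
and the other variables. For dissipativeness we impose the usual conditions
\begin{equation}\label{diss}
u\,f(\omega,x,u,0)<0\ \text{ for }|u|\ge R_0,\qquad
|f|\le C(|u|)\,(1+|p|^\gamma),\quad \gamma<2,
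\end{equation}
with a continuous function $C$. See \cite{he81,lu95} for the PDE background.

The global attractor $\A=\A_f\subset\Omega\times X$ is the compact set of all
$(\omega,u(0,\cdot))$ such that $u$ is a bounded entire solution of
\eqref{pde}. We identify a point of $\A$ with its solution $u$, and write
$u(t):=u(t,\cdot)$. Time shift defines a flow $u\cdot t$ on $\A$. The fiber of
$\A$ over $\omega$ is $\A_\omega$. A \emph{minimal set} is a nonempty compact
invariant subset of $\A$ which contains no smaller such set.

\begin{defi}\label{def1}
A minimal set $M$ is \emph{hyperbolic} if the linearization of \eqref{pde} has
an exponential dichotomy over $M$. The rank of its unstable bundle is the
\emph{Morse index} $i(M)$. An \emph{equilibrium} of \eqref{pde} is a
continuous map $v:\Omega\to X$ with invariant graph. Its \emph{unstable
manifold} $W^u(v)$ consists of all $u\in\A_\omega$, $\omega\in\Omega$, with
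$u(t)-v(\omega\cdot t)\to0$ for $t\to-\infty$. For $v\ne w$ we write
$v\leadsto w$ if some $u\in W^u(v)$ converges to $w$, in the same sense, for
$t\to+\infty$.
\end{defi}

We identify equilibria with their graphs. In expressions like $u-v$ or $u=v$,
with $u\in\A_\omega$, the letter $v$ denotes the solution $v(\omega\cdot t)$.
Thus equilibria move with the forcing, and they do not solve an ODE in $x$.

Much is known about individual solutions of \eqref{pde}; see the survey
\cite{ha99}. Under periodic forcing, bounded solutions converge to solutions
of the same period \cite{bps92}. If these are hyperbolic, the period map is
Morse--Smale and structurally stable \cite{cch92}. Floquet bundles for general
time dependence were constructed in \cite{clm95}. Under almost periodic
forcing, hyperbolic minimal sets are graphs \cite{shyi95}.

Less is known about the attractor as a whole. Small nonautonomous
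perturbations preserve the connections of an autonomous Morse--Smale system
\cite{bclr22}. For large forcing, the detailed results known to us concern the
Chafee--Infante nonlinearity $\lambda u-\beta(t)u^3$ and exploit its
symmetries \cite{clr12,bcv19}; see also the recent account in \cite{ba26}. To
our knowledge the following question has remained open, even for periodic
forcing.

\medskip
\emph{Can forcing create hyperbolic attractors which no autonomous equation
\eqref{aut} possesses? If not, which autonomous attractor belongs to a given
forced equation?}
\medskip

Our main result answers both parts.

\begin{thm}\label{main}
Consider \eqref{pde}, \eqref{diss} over a minimal flow $\Omega$. Assume that
all minimal sets in $\A_f$ are hyperbolic. Then the following holds.
\begin{itemize}
\item[(i)] The minimal sets form a finite set $\E$ of equilibria. Their mutual
zero numbers and their boundary orders do not depend on $\omega$. Hence
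\eqref{sigma} defines a permutation $\sigma_f$.
\item[(ii)] The permutation $\sigma_f$ is a dissipative Morse meander. Morse
indices, zero numbers and connections are given by \eqref{reci}--\eqref{wolf}.
Each connection occurs over every $\omega\in\Omega$.
\item[(iii)] There exists a dissipative autonomous $g$ with hyperbolic
equilibria and $\sigma_g=\sigma_f$. For every such $g$ there is a
homeomorphism $H:\Omega\times\A_g\to\A_f$ which preserves $\omega$ and
satisfies
\begin{equation}\label{conj}
H(\omega\cdot t,\,S_g(t)u_0)=H(\omega,u_0)\cdot t\qquad\text{for all }t\in\R .
\end{equation}
It matches the equilibria according to their boundary orders. It preserves
unstable manifolds, fast unstable manifolds, and signed hemispheres.
\end{itemize}
\end{thm}

Conversely, every product $\Omega\times\A_g$ is the attractor of the equation
with $f=g$. For $\Omega=\R/T\mathbb{Z}$, the minimal sets are the $T$-periodic
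orbits, by \cite{bps92}. Theorem \ref{main} then becomes a global nonlinear
version of Floquet's theorem.

\begin{cor}\label{periodic}
Let $f$ be $T$-periodic in time and satisfy \eqref{diss}. Assume that no
$T$-periodic solution has a Floquet multiplier of modulus one. Then the period
map, on its global attractor, is topologically conjugate to the map $S_g(T)$
on an autonomous Sturm attractor $\A_g$. In particular it embeds in a flow.
\end{cor}

For an illustration, suppose that a quasiperiodically forced equation has nine
minimal sets, all hyperbolic. Label them $1,\ldots,9$ in their order at $x=0$.
Suppose that they appear in the order $1,8,3,4,7,6,5,2,9$ at $x=1$, at one
instant. Then their Morse indices are $0,1,2,3,2,1,2,1,0$, and $\A_f$ is the
product of the torus $\Omega$ with the 3-ball in the introduction of
\cite{firo22}.

The proof reverses the order of the autonomous theory: geometry comes first,
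and the meander last. Section \ref{sec2} collects zero number estimates and
proves part (i). In section \ref{sec3} we construct the hemispheres, together
with invariant families of arcs, called threads, which join them to the fast
unstable manifolds. In section \ref{sec4} the threads show that each closed
cell, with its flow, is a cone over its boundary. This yields $H$, once the
connections are known. Section \ref{sec5} proves \eqref{wolf}, and derives
\eqref{reci} by the descendant argument of \cite{firo22}. In section
\ref{sec6} we obtain \eqref{recz} and the meander property from periodic
solutions with a constant boundary flux. Section \ref{sec7} discusses the
limits of the result.

\section{Zero numbers and equilibria}\label{sec2}

In this section we prove theorem \ref{main}(i), and compare solutions which
approach the same equilibrium. The results are close to those of
\cite{cch92,clm95,shyi95}. We include proofs, because we need them for Neumann
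conditions with drift and for general minimal flows.

Throughout sections \ref{sec2}--\ref{sec4} all minimal sets are hyperbolic. Of
\eqref{diss} we only use that forward solutions are bounded and that $\A$ is
compact.

Differences of solutions over the same $\omega$, and solutions of
linearizations, satisfy equations
\begin{equation}\label{lin}
\varphi_t=\varphi_{xx}+c_1(t,x)\varphi_x+c_0(t,x)\varphi
\end{equation}
with bounded measurable coefficients. We use the Sturm property in the
following form \cite{ma82,an88,ch98}.

\begin{itemize}
\item[(Z)] Let $\varphi\not\equiv0$ solve \eqref{lin} for $t\ge t_0$, on a
compact $x$-interval. At each end, let either $\varphi_x$ vanish identically
or $\varphi$ never vanish. For $t>t_0$, the number of zeros of $\varphi(t)$ is
finite, and is at most $z(\varphi(s))$ for every $s\in[t_0,t)$. It is strictly
smaller after a multiple zero than before.
\end{itemize}

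A zero at a Neumann boundary is multiple. If $z(\varphi(t))$ is constant on an
open time interval, then all zeros are simple there, and both boundary values
keep their signs. We write $z[\varphi]\le m$, $z[\varphi]=m_+$, and so on, if
the statement holds for $z(\varphi(t))$ at \emph{all} times.

The zero number is lower semicontinuous on $X\setminus\{0\}$. It is locally
constant at profiles with simple zeros, and these occur at a dense set of
times. We obtain the following limit rule.

\begin{itemize}
\item[(L)] Let $\varphi_n(t)\to\varphi(t)$ in $X$ on an open time interval,
where $\varphi\not\equiv0$ solves \eqref{lin}. Then any bound $z\le m$ or
$z\ge m$ on that interval passes from $\varphi_n$ to $\varphi$.
\end{itemize}

Let $P^k\varphi:=(\int_0^1x^j\varphi\,dx)_{0\le j<k}\in\R^k$. Testing
$\varphi$ with a polynomial which changes sign where $\varphi$ does, we see
that
\begin{equation}\label{mom}
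\varphi\ne0,\quad z(\varphi)<k\quad\Longrightarrow\quad P^k\varphi\ne0 .
\end{equation}

\begin{lem}\label{dich}
Let \eqref{lin}, with Neumann conditions, have an exponential dichotomy on
$\R$ of unstable rank $i$. Then nonzero unstable solutions satisfy $z<i$, and
nonzero stable solutions satisfy $z\ge i$. For each $k\le i$ there is a
$k$-dimensional space of unstable solutions whose nonzero elements satisfy
$z[\varphi]<k$.
\end{lem}

\begin{proof}
By smoothing, the unit spheres of the unstable spaces $E^u(t)$ lie in one
compact subset of $X$. Along some sequence $t_n\to-\infty$, we can therefore
choose convergent bases and weak-$*$ convergent dual functionals. The unstable
projections $Q(t_n)$ then converge strongly to a projection $Q$ of rank $i$.

Polynomials in $\xi=\cos\pi x$ are dense in $X$. Choose polynomials
$q_0,\ldots,q_{i-1}$, with $q_j$ close to $\xi^j$ in $C^i[-1,1]$, such that
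the $Qq_j$ are independent. By Rolle's theorem and compactness, nonzero
elements of $L^k:=\mathrm{span}\{q_0,\ldots,q_{k-1}\}$ still satisfy $z<k$.
For large $n$ the maps $Q(t_n)$ are uniformly injective on $L^i$. Consider the
solutions which start in $L^k$ at time $t_n$. At any fixed time, their stable
parts become negligible against their unstable parts as $n\to\infty$. A
subsequence of these solution spaces thus converges to a $k$-dimensional space
of unstable solutions, with $z[\varphi]<k$. For $k=i$ this is the whole
unstable space.

By \eqref{mom} and compactness, the maps $P^i:E^u(T)\to\R^i$ are uniformly
invertible. Given a stable solution $\psi\ne0$, choose an unstable solution
$\varphi_T$ with $P^i(\psi+\varphi_T)(T)=0$. Then $z(\psi+\varphi_T)\ge i$ up
to time $T$. For $T\to\infty$ we have $\varphi_T\to0$ at each fixed time. Now
apply (L).
\end{proof}

\begin{lem}\label{loc}
Let $M$ be a minimal set and $i=i(M)$. For every small $\delta>0$ there is
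$\delta_0\in(0,\delta)$ such that the following holds for $v\in M_\omega$ and
distinct $u^1,u^2\in\A_\omega$, with $\varphi:=u^2-u^1$.
\begin{itemize}
\item[(i)] If $u^1,u^2$ stay within distance $\delta$ of $v$ for $t\ge0$, then
$z[\varphi]\ge i$. If they do so for $t\le0$, then $z[\varphi]<i$. In either
case $\varphi$ decays exponentially in that time direction, with uniform
constants.
\item[(ii)] Let $\|u^2-v\|\le\delta_0$ at time $t_0$, and
$\|u^2-v\|\ge\delta$ at time $t_1$. Let $\|u^1-v\|\le\delta_0$ on the closed
interval between these times. Then $z(\varphi(t_1+1))<i$ if $t_1>t_0$, and
$z(\varphi(t_1))\ge i$ if $t_1<t_0$.
\end{itemize}
\end{lem}

\begin{proof}
For (i), take the equation \eqref{lin} of $\varphi$ on the given half line,
and the linearization along $v$ on the other half line. For small $\delta$
this equation has a dichotomy of rank $i$ with uniform constants, by roughness
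\cite[section 7.6]{he81}. Being bounded on the half line, $\varphi$ is stable
or unstable there, respectively. Lemma \ref{dich} and (Z) prove (i).

For (ii), move $t_1$ towards $t_0$ until it is the nearest time with
$\|u^2-v\|=\delta$. By (Z) this only strengthens the claim. Suppose there are
counterexamples with $\delta_0\to0$. Shift $t_1$ to zero and pass to a limit.
Then $u^1=v\ne u^2$ in the limit, and $|t_0|\to\infty$ because distinct
solutions never meet. Hence (i) applies to the limit pair. By (L), this
contradicts the assumed failure of (ii).
\end{proof}

\begin{prop}\label{equi}
Theorem \ref{main}(i) holds. Every $u\in\A$ which is not on an equilibrium
converges to two distinct equilibria for $t\to\mp\infty$. Moreover
\begin{equation}\label{index}
v\leadsto w\quad\Longrightarrow\quad i(w)\le z(v-w)<i(v).
\end{equation}
\end{prop}

\begin{proof}
\emph{Step 1.} Let $M$ be minimal, $v\in M_\omega$ and $u\in\A_\omega$. Assume
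$\|u-v\|\le\delta_0$ along a sequence of times which tends to $+\infty$, or to
$-\infty$. We claim that $u-v\to0$ in that direction. Otherwise lemma
\ref{loc}(i) provides another such sequence with $\|u-v\|>\delta$. We then
find times $t_0<t_1<t_1+1<t_2<t_3$ with distance at most $\delta_0$ at
$t_0,t_3$, and at least $\delta$ at $t_1,t_2$. By lemma \ref{loc}(ii),
$z(u-v)$ is less than $i(M)$ at $t_1+1$, and at least $i(M)$ at $t_2$. This
contradicts (Z).

\emph{Step 2.} Consider the flow on pairs $(u^1,u^2)$ in a common fiber of
$\A$. Let $Y$ be a minimal set of this flow, off the diagonal. Its points are
recurrent. By (Z), therefore, $z(u^2-u^1)$ is constant along orbits, and all
zeros are simple. Since $Y$ is connected, the zero number and the signs of
both boundary values are constant on $Y$.

Such a set $Y$ cannot consist of pairs from one minimal set $M$. Indeed, both
projections of $Y$ would equal $M$, and $u(0,0)$ would have no maximum on $M$.
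Hence both limit sets of any pair $u^1,u^2\in M_\omega$ meet the diagonal. If
$u^1\ne u^2$, step 1 and lemma \ref{loc}(i) give
$i(M)\le z[u^2-u^1]<i(M)$. So the compact set $M$, which projects onto
$\Omega$, is the graph of an equilibrium. Two distinct equilibria define a set
$Y$ as above. Their zero number and their order at each boundary are therefore
constant.

\emph{Step 3.} Each limit set of $u\in\A$ contains an equilibrium. By step 1,
$u$ converges to equilibria $v$ and $w$ for $t\to-\infty$ and $t\to+\infty$.
If $u$ is not on an equilibrium, lemma \ref{loc}(i) gives $z[u-v]<i(v)$ and
$z[u-w]\ge i(w)$. Hence $v\ne w$, and (L) proves \eqref{index}.

Suppose finally that there are distinct equilibria $v_n$ with
$v_n(\omega)\to u$. Let $w$ be the forward limit of $u$. For large $n$ we have
$\|v_n-w\|<\delta_0$ somewhere on $\Omega$, with the constant $\delta_0$ of
$w$. By minimality this recurs at arbitrarily late times. Step 1 implies
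$v_n=w$, a contradiction. So $\E$ is finite.
\end{proof}

From now on we use one $\delta$ for all equilibria, smaller than their mutual
distances. Property (Z) along a heteroclinic orbit gives the \emph{dropping
rule}
\begin{equation}\label{drop}
v\leadsto w,\quad w'\in\E\setminus\{v,w\}\quad\Longrightarrow\quad
z(v-w')\ge z(w-w').
\end{equation}
The inequality is strict if $w'$ lies between $v$ and $w$ at a boundary.

The next lemma replaces expansions in eigenfunctions.

\begin{lem}\label{sep}
Let $\varphi,\psi$ be nonzero differences of solutions in $\A_\omega$, all of
which converge to the same equilibrium $v$ for $t\to+\infty$. Assume
$z(\varphi(t))<z(\psi(t))$ near that limit. Then
$R(t):=|\psi(t,0)/\varphi(t,0)|\to0$. Under the same assumptions for
$t\to-\infty$, we have $R(t)\to\infty$.
\end{lem}

\begin{proof}
\emph{Step 1.} We first show that all differences $\varphi$ of solutions in a
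fiber of $\A$ satisfy
\begin{equation}\label{doub}
\|\varphi(t-1)\|_\infty\le C\|\var\varphi(t)\|_\infty
\end{equation}
with one constant $C$. Their zero numbers have a common bound $m$, by
proposition \ref{equi} and lemma \ref{loc}(i) for $t\to-\infty$. We claim that
for some $\lambda>0$, independent of $\varphi\ne0$ and $t$, the maximum of
$e^{\lambda s}\|\varphi(s)\|_\infty$ over $s\le t+1$ is not attained at any
$s\le t$. The maximum principle on $[t,t+1]$ then proves \eqref{doub}.

Suppose the claim fails for $\lambda_n\to\infty$ and $\varphi_n$, with maxima
at $(s_n,x_n)$. Extend $\varphi_n$ to $x\in\R$ by reflections, and consider
\[
\varphi_n\big(s_n+\lambda_n^{-1}t,\ x_n+\lambda_n^{-1/2}x\big)
\big/\varphi_n(s_n,x_n).
\]
A subsequence converges to a solution $\phi$ of the heat equation on $\R^2$,
with $|\phi|\le e^{-t}$ and $\phi(0,0)=1$. It has at most $2m$ sign changes in
$x$. The bounded function $\Phi=e^t\phi$ solves $\Phi_t=\Phi_{xx}+\Phi$, so
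its Fourier transform is supported at $(0,\pm1)$. Hence $\Phi$ is a nonzero
combination of $\cos x$ and $\sin x$. This contradicts the bound $2m$.

\emph{Step 2.} Normalize the time translates of $\varphi$ and $\psi$ by their
sup norms at time zero. By \eqref{doub} and smoothing, they are precompact in
$C_{\rm loc}(\R,X)$. The limit pairs $(\phi,\chi)$, in the given time
direction, form a compact set $\mathcal K$ which is invariant under normalized
translation. Both $\phi$ and $\chi$ solve the same equation, a linearization
along $v$. By (L) they have constant zero numbers $j<l$. Their values at $x=0$
do not vanish, and are therefore uniformly comparable to their norms.

We claim that $r(t):=|\chi(t,0)/\phi(t,0)|\to0$ for $t\to+\infty$. By (Z) for
the solutions $\chi-s\phi$, $s\in\R$, the function $r$ takes each value only
finitely often on $t\ge0$. So it has a limit in $[0,\infty]$. A finite
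positive limit would produce a pair in $\mathcal K$ with constant $r$, which
we have just excluded. Suppose the limit is infinite. For large $s$ we have
$z(\chi-s\phi)=j$ at time zero. At late times $\chi$ dominates, and
compactness of $\mathcal K$ gives $z(\chi-s\phi)\ge l$. This contradicts (Z).

By compactness there is $T$ such that each pair in $\mathcal K$ satisfies
$r(\tau)<r(0)/2$ for some $\tau\in[1,T]$. For each $t$ near the given limit,
therefore, $R(t+\tau)<R(t)/2$ for some $\tau\in[1,T]$. Also $R(t+\tau)/R(t)$
is bounded above and away from zero for $0\le\tau\le T$. Iteration proves both
claims.
\end{proof}

\begin{cor}\label{ultra}
Let $u^1,u^2,u^3\in\A_\omega$ be distinct.
\begin{itemize}
\item[(i)] If they have the same forward limit, then $z[u^1-u^2]\ge k$ and
$z[u^2-u^3]\ge k$ imply $z[u^1-u^3]\ge k$.
\item[(ii)] If they have the same backward limit, then $z[u^1-u^2]<k$ and
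$z[u^2-u^3]<k$ imply $z[u^1-u^3]<k$.
\end{itemize}
\end{cor}

\begin{proof}
Otherwise, by lemma \ref{sep}, both $u^1-u^2$ and $u^2-u^3$ would become
negligible at $x=0$ against their sum.
\end{proof}

\section{Hemispheres and threads}\label{sec3}

In this section we extend the hemisphere decomposition of
\cite{firo15,firo22} to \eqref{pde}; see theorem \ref{hemithm}. Spectral gaps
are not available, in general. We therefore define the \emph{fast unstable
manifolds} by zero numbers:
\[
W^k(v):=\{u\in W^u(v)\mid u=v\ \text{ or }\ z[u-v]<k\},\qquad 0\le k\le i(v).
\]
Thus $W^0(v)=v$ and $W^{i(v)}(v)=W^u(v)$. By corollary \ref{ultra}(ii),
\begin{equation}\label{pair}
z[u^1-u^2]<k\qquad\text{for distinct }u^1,u^2\in W^k(v)_\omega .
\end{equation}
In particular $P^k$ is injective on each fiber. Closures are taken in $\A$.

\begin{lem}\label{fast}
Let $w\in\E$ and $k\le i(w)$.
\begin{itemize}
\item[(i)] For small $\varepsilon>0$, let $W^k_\varepsilon(w)$ consist of all
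$u\in W^k(w)$ with $|P^k(u(0)-w(0))|<\varepsilon$. Then
$u\mapsto P^k(u(0)-w(0))$ maps each fiber of $W^k_\varepsilon(w)$
homeomorphically onto the open $\varepsilon$-ball in $\R^k$. These solutions
stay within distance $\delta$ of $w$ for $t\le0$.
\item[(ii)] If $v\leadsto w$, then $W^u(w)\subseteq\clos W^u(v)$.
\end{itemize}
\end{lem}

\begin{proof}
We may assume $k\ge1$, and $k=i(w)$ in (ii). A \emph{$k$-disc} is an embedded
closed $k$-ball in a fiber of $\A$, such that $z(u^1(0)-u^2(0))<k$ for any two
distinct points.

\emph{Step 1.} Every $u\in W^u(v)$ is the center of a $k$-disc in $W^u(v)$,
provided $k\le i(v)$. Indeed, at an early time $t_0\le-1$ the point $u(t_0)$
lies in the local unstable manifold of $v$. This is a $C^1$ manifold, whose
tangent vectors at $u(t_0)$ are the values of bounded backward solutions of
the linearization along $u$. Continue that linear equation to $t>t_0$ as in
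the proof of lemma \ref{loc}(i). Lemma \ref{dich} provides a $k$-dimensional
space of tangent vectors with $z<k$. Take a $C^1$ disc in the manifold,
centered at $u(t_0)$ and tangent to that space. If the disc is small, all its
differences satisfy $z<k$ at time $t_0+1$. Otherwise (L), for normalized
differences, would contradict (Z) for the linearization. Now transport the
disc to time zero.

\emph{Step 2.} Let $D\subset\A_\omega$ be any $k$-disc whose center $c$ has
forward limit $w$. After a time shift, $\|c-w\|\le\delta/2$ for $t\ge0$. Let
\[
D_T:=\{u\in D\mid \|u(t)-c(t)\|<\delta/2\ \text{ for }0\le t\le T\}.
\]
Since $k\le i(w)$, lemma \ref{loc}(i) shows that every $u\ne c$ in $D$ exceeds
the distance $\delta/2$ at some time. For large $T$, therefore, the closure of
$D_T$ avoids $\partial D$.

We claim that $|P^k(u(T)-c(T))|\ge\varepsilon$ on $\partial D_T$, for some
$\varepsilon>0$ and all large $T$. At any $u\in\partial D_T$, the distance
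equals $\delta/2$ at some time $s\in[0,T]$. Take a sequence of
counterexamples, shift $s$ to zero, and pass to a limit. We obtain two
distinct solutions whose difference satisfies $z<k$ for $t\ge0$. If $T-s$ is
unbounded, this contradicts lemma \ref{loc}(i). Otherwise it contradicts
\eqref{mom}.

The map $u\mapsto P^k(u(T)-c(T))$ is injective on $D$. By invariance of domain
and the claim, the image of $D_T$ contains the open $\varepsilon$-ball. Fix a
point $\eta$ in that ball, and any $\omega_*\in\Omega$. Choose
$T_n\to\infty$ with $\omega\cdot T_n\to\omega_*$, and preimages
$u_n\in D_{T_n}$ of $\eta$. Any limit $u$ of $u_n\cdot T_n$ stays
$\delta$-close to $w$ in the past. It lies in $W^k(w)_{\omega_*}$ and
satisfies $P^k(u(0)-w(0))=\eta$.

By injectivity, these limits make up all of $W^k_\varepsilon(w)$. The inverse
of the projection is continuous, because the elements of $W^k(w)$ which stay
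$\delta$-close to $w$ in the past form a compact set. With $c=w$ this proves
(i). For (ii), let $c$ be a heteroclinic orbit and $D\subset W^u(v)$. Then the
invariant set $\clos W^u(v)$ contains $W^k_\varepsilon(w)$, which meets every
orbit in $W^u(w)$.
\end{proof}

\begin{lem}\label{bdry}
Let $w\ne v$ be an equilibrium in $\clos W^u(v)$, and let $z(w-v)=m_s$ with
$s\in\{\pm\}$. Then $i(w)\le m<i(v)$ and $W^u(w)\subseteq\clos W^u(v)$. Every
equilibrium $w'\ne w$ in $\clos W^u(v)$ satisfies
\begin{equation}\label{alt}
z(w-w')<m\qquad\text{or}\qquad z(w-w')=m_s .
\end{equation}
\end{lem}

\begin{proof}
For $u\in W^u(v)$ we have $z(w-u)=m_s$ in the distant past. Hence
$z[w-u]\le m$. If $w-u$ has $m$ zeros at some time, all simple, then no
dropping has occurred yet, and the sign is still $s$. Approximating $w'$ by
such $u$ proves \eqref{alt}. The bound $m<i(v)$ follows from $z[u-v]<i(v)$.

Next let $u_n\in W^u(v)$ approach $w$. Follow $u_n$ backwards until its
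distance from $w$ first equals $\delta$. A limit $u\in\clos W^u(v)$ of these
points differs from $w$, and stays $\delta$-close to $w$ in the future. Lemma
\ref{loc}(i) gives $i(w)\le z[w-u]\le m$. The backward limit $w_1$ of $u$ lies
in $\clos W^u(v)$, and $w_1\leadsto w$. Repeat this construction. Since Morse
indices increase, we obtain a chain $v\leadsto\ldots\leadsto w_1\leadsto w$.
Lemma \ref{fast}(ii) completes the proof.
\end{proof}

In particular, $\partial W^u(v):=\clos W^u(v)\setminus W^u(v)$ is a union of
unstable manifolds of lower Morse index.

For the rest of this section we fix $v$ and $0\le j<i(v)$. We abbreviate
\[
W^k:=W^k(v),\qquad B^k:=\clos W^k,\qquad \Sigma^{k-1}:=B^k\setminus W^k .
\]
Thus $\Sigma^{-1}=\emptyset$. All $u\ne v$ in $B^k$ satisfy $z[u-v]<k$, so
that $B^k\cap W^u(v)=W^k$. Define
\[
B_\pm:=\{u\in B^{j+1}\mid z(u(t)-v(t))=j_\pm\text{ in the distant past}\},
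\qquad \Sigma^j_\pm:=\Sigma^j\cap B_\pm .
\]
The invariant sets $B_\pm$ are disjoint from each other and from $B^j$. They
are open in $B^{j+1}$, because it suffices to have $z=j_\pm$ with simple zeros
at one time. They cover $W^{j+1}\setminus W^j$.

\begin{lem}\label{order}
Distinct points $y,u$ in a fiber of $B^{j+1}$ satisfy $z[y-u]\le j$. If
$y\in\Sigma^j$ and $z[y-u]=j_\pm$, then $y\in\Sigma^j_\pm$.
\end{lem}

\begin{proof}
By \eqref{pair} we may assume $y\in\Sigma^j$. Let $w\ne v$ and $w'$ be the
backward limits of $y$ and $u$. Lemma \ref{bdry} gives
$i(w)\le z(w-v)\le j$. If $w'=w$, then $z[y-u]<i(w)\le j$. Otherwise $y-u$ has
the signed zero number of $w-w'$ in the distant past. By \eqref{alt} this is
at most $j$, and equals $j_\pm$ only if $z(w-v)=j_\pm$.
\end{proof}

Hence $P^{j+1}$ embeds each fiber of $B^{j+1}$ in $\R^{j+1}$. By lemma
\ref{fast}(i), the inequality which defines $W^{j+1}_\varepsilon$ holds at no
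other point of $B^{j+1}$. So $W^{j+1}_\varepsilon$ is open in $B^{j+1}$. Its
time shifts cover $W^{j+1}$. We note three consequences:
\begin{itemize}
\item $W^{j+1}$ is open in $B^{j+1}$, so that $\Sigma^j$ is compact;
\item backward convergence to $v$ is exponential, locally uniformly on
$W^{j+1}$;
\item $P^{j+1}(W^{j+1}_\omega)$ is open in $\R^{j+1}$, by invariance of
domain.
\end{itemize}

\begin{defi}\label{thread}
A \emph{thread} is a nonempty compact connected subset of one fiber of
$B^{j+1}$, such that $z[u^1-u^2]=j$ for any two distinct points. We order it
by the \emph{height} $\hgt(u):=u(0,0)$. A \emph{half-thread} is a thread with
bottom in $W^j$ and top in $\Sigma^j_+$.
\end{defi}

The height is injective on a thread, which is therefore a point or an arc. The
flow maps threads to threads and preserves their order. By (L), Hausdorff
limits of threads are threads, and tops and bottoms converge. A thread meets
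$W^j$ at most once, by \eqref{pair}. By lemma \ref{order}, a thread with more
than one point can meet $\Sigma^j$ only at its top, in $\Sigma^j_+$, or at its
bottom, in $\Sigma^j_-$.

\begin{lem}\label{threads}
\begin{itemize}
\item[(i)] Every $u\in W^{j+1}$ lies on a thread from $\Sigma^j_-$ to
$\Sigma^j_+$.
\item[(ii)] All points of a thread which avoids $v$ have the same forward
limit.
\end{itemize}
\end{lem}

\begin{proof}
For (i), let $u$ lie over $\omega$, and let $T>0$. In the bounded open set
$P^{j+1}(W^{j+1}_{\omega\cdot T})$, take the maximal segment through
$P^{j+1}u(T)$ parallel to the last coordinate axis. Its closure lifts to an
arc in $B^{j+1}$ with both ends in $\Sigma^j$. On this arc $P^j$ is constant.
Transport the arc back to time zero. By \eqref{mom} and lemma \ref{order}, all
its differences satisfy $z=j$ for $t\le T$. In particular the height is
monotone along it. A Hausdorff limit for $T\to\infty$ is a thread through $u$,
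with top and bottom in $\Sigma^j$. It is not a point, since
$u\notin\Sigma^j$.

For (ii), let $u$ be a point of the thread, with forward limit $w$. Then
$w\ne v$, because $z[u-v]<i(v)$. Lemma \ref{bdry} gives $i(w)\le j$. Choose a
time from which on $\|u-w\|<\delta_0$. Nearby points of the thread are
$\delta_0$-close to $w$ at that time. By lemma \ref{loc}(ii) they never reach
the distance $\delta$ afterwards. So they converge to $w$. The forward limit
is thus locally constant on a connected set.
\end{proof}

\begin{thm}\label{hemithm}
We have the disjoint decompositions
\begin{equation}\label{dec}
B^{j+1}=B_-\cup B^j\cup B_+\,,\qquad
\Sigma^j=\Sigma^j_-\cup\Sigma^{j-1}\cup\Sigma^j_+\,.
\end{equation}
Both hemispheres $\Sigma^j_\pm$ are nonempty, and
$\clos\Sigma^j_\pm=\Sigma^j_\pm\cup\Sigma^{j-1}$.

Each $y\in\Sigma^j_+$ is the top of exactly one half-thread $\Gamma(y)$. Put
$\Gamma(y):=\{y\}$ for $y\in\Sigma^{j-1}$. Then $\Gamma$ is Hausdorff
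continuous on $\clos\Sigma^j_+$. The union of all $\Gamma(y)$ is
$B^j\cup B_+$, and two different ones can meet only at $v$.
\end{thm}

\begin{proof}
A thread from $\Sigma^j_-$ to $\Sigma^j_+$ must meet $W^j$, because $B_\pm$
are disjoint and open. It does so exactly once. By connectedness, the part
above that point lies in $B_+$, and the part below lies in $B_-$. Lemma
\ref{threads}(i) thus puts every point of $W^j\cup(W^{j+1}\cap B_+)$ on a
half-thread. For the same reason every half-thread lies in $W^j\cup B_+$.

Suppose two half-threads share a point $u\ne v$. Remove $v$, which can only be
a bottom point. By lemma \ref{threads}(ii), all remaining points have the same
forward limit. By corollary \ref{ultra}(i) and lemma \ref{order}, any two of
them have constant zero number $j$. So the height is injective on their union.
The two tops coincide, since a lower top would lie in $\Sigma^j_-$ by lemma
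\ref{order}. Hence one half-thread contains the other. As it meets $W^j$ only
once, they are equal.

Next consider a Hausdorff limit of half-threads. Its bottom lies in $B^j$, and
its top in $\Sigma^j$. If it is a point, this point lies in
$B^j\cap\Sigma^j=\Sigma^{j-1}$. Otherwise its top lies in $\Sigma^j_+$. Its
bottom then avoids $\Sigma^j$, because $B^j\cap\Sigma^j_-=\emptyset$. So the
limit is a half-thread.

The half-threads and the points of $\Sigma^{j-1}$ therefore form a compact
family. Their union is closed and contains $W^{j+1}\cap B_+$, which is dense
in $B_+$. Hence the union is $B^j\cup B_+$. By symmetry $B^j\cup B_-$ is
closed as well. These two closed sets cover $W^{j+1}$, which proves
\eqref{dec}.

The top defines a continuous bijection from our compact family onto
$\Sigma^j_+\cup\Sigma^{j-1}$. Its inverse $\Gamma$ is continuous. Finally,
approximate $y\in\Sigma^{j-1}$ by points of $W^j$. Any limit of half-threads
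through these points has bottom $y\notin W^j$, and so equals $\{y\}$. Their
tops converge to $y$. Thus $\Sigma^{j-1}\subseteq\clos\Sigma^j_+$.
\end{proof}

By \eqref{dec}, the hemispheres $\Sigma^j_\pm$ with $0\le j<i(v)$ partition
$\partial W^u(v)$. Each point of $\Sigma^j_\pm$ has a backward limit $w$ with
$z(w-v)=j_\pm$. Hence $\Sigma^j_\pm$ is the union of all
$W^u(w)\subseteq\partial W^u(v)$ with that signed zero number.

\section{Cones: the flow on a closed cell}\label{sec4}

In this section we show that the flow on $\partial W^u(v)$ determines the flow
on $\clos W^u(v)$. Corollary \ref{glue} then reduces the construction of $H$
to combinatorics.

For a compact invariant set $S\subseteq\A$, let the \emph{cone} $CS$ be the
disjoint union of $S\times[0,\infty]$ and $\Omega$, with $(y,\infty)$
identified with $\omega$ for all $y\in S_\omega$. We call this copy of
$\Omega$ the apex. The cone is a compact Hausdorff space with the flow
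\[
(y,\rho)\cdot t:=(y\cdot t,\,e^{-t}\rho).
\]
By a \emph{conjugacy} we mean a homeomorphism which commutes with the flows
and preserves $\omega$.

\begin{thm}\label{cone}
For $v\in\E$ and $0\le k\le i(v)$ there are conjugacies
$G_k:C\Sigma^{k-1}\to B^k$ which map the apex to $v$ and satisfy
$G_k(y,0)=y$. Each of them extends the previous one.
\end{thm}

\begin{proof}
For $k=0$ the cone is $\Omega$, and $B^0=v$. Let $G_j$ be given, and put
$S:=\clos\Sigma^j_+$. We extend $G_j$ to a conjugacy $CS\to B^j\cup B_+$ which
is the identity on $S$. The negative side is symmetric, and the two extensions
define $G_{j+1}$ by \eqref{dec}.

\emph{Step 1: Coordinates on the hemisphere.}
Let $\underline y$ denote the bottom of $\Gamma(y)$, and let
$K:=\{y\in S\mid\underline y=v\}$. By theorem \ref{hemithm} and compactness,
$y\mapsto\underline y$ maps $S\setminus K$ homeomorphically onto
$B^j\setminus v$. For $y\notin K$ we may thus write
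\[
y=\langle\theta,r\rangle\quad\text{if}\quad\underline y=G_j(\theta,r),
\qquad \theta\in\Sigma^{j-1},\quad 0\le r<\infty .
\]
Put $r:=\infty$ on $K$. Then $r:S\to[0,\infty]$ is continuous, vanishes
precisely on $\Sigma^{j-1}$, and satisfies $r(y\cdot t)=e^{-t}r(y)$.

\emph{Step 2: A coordinate along the threads.}
Consider the compact space
\[
Z:=\{\zeta=(y,u)\mid y\in S,\ u\in\Gamma(y)\}
\]
with its natural flow. Define $d(\zeta):=\hgt(y)-\hgt(u)\ge0$. For $r(y)>0$,
let
\[
s(\zeta):=\frac{d(\zeta)}{\hgt(y)-\hgt(\underline y)}\in[0,1],\qquad
\chi(\zeta):=\max\{0,2s(\zeta)-1\}\cdot\eta(r(y)).
\]
Here $\eta(r)$ is the number $\frac12+\log r$, truncated to $[0,1]$. We extend
$\chi$ continuously by zero. On each compact set $\{r\ge r_0\}$ with $r_0>0$,
the denominator of $s$ is bounded away from zero. Put
\[
I_+(\zeta):=\int_0^\infty\chi(\zeta\cdot t)\,dt,\qquad
I_-(\zeta):=\int_{-\infty}^0\big(1-\chi(\zeta\cdot t)\big)\,dt .
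\]
We claim that $I_\pm:Z\to[0,\infty]$ are continuous, that $I_-=\infty$
precisely for $u=y$, and that $I_+=\infty$ precisely for $u=v$. The stated
infinite values are clear. At such points, continuity follows from Fatou's
lemma.

Let $u\ne y$. Then $r(y)>0$, and both $u$ and $\underline y$ lie in $W^{j+1}$.
In backward time $\eta$ becomes $1$, and $1-s$ decays exponentially. Both
statements hold locally uniformly in $\zeta$. So $I_-$ is finite and
continuous there.

For $I_+$, choose $\varepsilon>0$ so small that $d\le\varepsilon$ implies
$\chi=0$, and that the heights of distinct equilibria always differ by more
than $\varepsilon$. There is $\varepsilon'>0$ such that
\begin{equation}\label{stab}
d(\zeta)<\varepsilon'\quad\Longrightarrow\quad
d(\zeta\cdot t)<\varepsilon\quad\text{for all }t\ge0 .
\end{equation}
Suppose not. Start with $d\to0$ and stop when $d$ first reaches
$\varepsilon$. The elapsed times diverge, since $\{d=0\}$ is invariant. A
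limit of the end points is a pair $(y,u)$ with $u\ne y$, and with
$d\le\varepsilon$ in the whole past. But $u$ has backward limit $v$, and $y$
does not. This contradicts the choice of $\varepsilon$, and proves
\eqref{stab}.

Now let $u\ne v$. The part of $\Gamma(y)$ between $u$ and $y$ avoids $v$, so
that $d(\zeta\cdot t)\to0$ by lemma \ref{threads}(ii). By \eqref{stab}, the
integrand of $I_+$ vanishes after a common finite time on a neighborhood of
$\zeta$. This proves the claim.

Since $u=y$ and $u=v$ exclude each other, we obtain a continuous function
\[
\rho:=\exp(I_+-I_-):Z\to[0,\infty],\qquad
\rho(\zeta\cdot t)=e^{-t}\rho(\zeta).
\]
It vanishes exactly at the tops. At the bottom of a half-thread we have
$s\equiv1$, and the symmetry $\eta(1/r)=1-\eta(r)$ gives $\rho=r(y)$. In
between, $\rho$ increases strictly with $s$. Indeed, the flow preserves the
order on threads, and $\chi$ is nondecreasing in $s$. It is strictly
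increasing in the distant past, where $\eta=1$ and $s>1/2$. Therefore
$(y,u)\mapsto(y,\rho)$ is a conjugacy from $Z$ onto
\[
Z':=\{(y,\rho)\in S\times[0,\infty]\mid\rho\le r(y)\}.
\]

\emph{Step 3: Opening the wedge.}
Define $\Lambda:Z'\to CS$ by $\Lambda(y,\rho):=(y,\rho)$ for $\rho\le r(y)/2$.
This includes all $y\in K$. For $r/2\le\rho\le r<\infty$, put
\[
\Lambda(\langle\theta,r\rangle,\rho):=
(\langle\theta,2(r-\rho)\rangle,\rho).
\]
By homogeneity, $\Lambda$ commutes with the flows. It is continuous where
$r<\infty$. It is the identity near points with $\rho<r=\infty$. It is
continuous at $\rho=\infty$, because it preserves $\rho$ and $\omega$. For
fixed finite $\rho$, the map $r\mapsto\min\{r,2(r-\rho)\}$ is a bijection from
$[\rho,\infty)$ onto $[0,\infty)$. So $\Lambda$ maps $\{\rho<\infty\}$
bijectively onto the complement of the apex. It maps $\{\rho=\infty\}$ onto
the apex.

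Thus the two continuous surjections $Z\to CS$ and
$Z\ni(y,u)\mapsto u\in B^j\cup B_+$ identify exactly the same points: those
with $u=v$, over the same $\omega$. By compactness they induce a conjugacy
$CS\to B^j\cup B_+$. It is the identity for $\rho=0$. A point
$(\theta,\rho)$ with $\theta\in\Sigma^{j-1}$ comes from $r=\rho$, and is sent
to the bottom point $G_j(\theta,\rho)$. So the conjugacy extends $G_j$.
\end{proof}

\begin{cor}\label{glue}
\begin{itemize}
\item[(i)] We have $v\leadsto w$ if, and only if, $w$ lies in
$\partial W^u(v)$. The connection then occurs over every $\omega$. In
particular the hemispheres are given by \eqref{hemi}.
\item[(ii)] Consider two equations over $\Omega$ which satisfy the assumptions
of section \ref{sec2}. Let a bijection $v\mapsto\tilde v$ of their equilibria
preserve Morse indices, signed zero numbers and connections. Then it extends
to a conjugacy of their attractors which maps each $W^k(v)$ onto
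$W^k(\tilde v)$, and each $\Sigma^j_\pm(v)$ onto $\Sigma^j_\pm(\tilde v)$.
\end{itemize}
\end{cor}

\begin{proof}
Let $G:=G_{i(v)}$. If $w$ lies in $\partial W^u(v)$, then $G(w(\omega),1)$ is
a heteroclinic orbit from $v$ to $w$ over $\omega$. The converse is clear.

For (ii), suppose that $H$ has been defined on all unstable manifolds of index
less than $n$, and maps them onto their counterparts. Let $i(v)=n$. By (i) and
lemma \ref{bdry}, $H$ restricts to a conjugacy
$\partial W^u(v)\to\partial W^u(\tilde v)$. Extend it by
\[
H(G(y,\rho)):=\tilde G(H(y),\rho),\qquad H(v(\omega)):=\tilde v(\omega).
\]
By induction we obtain a bijection of the attractors which commutes with the
flows. It is continuous on each of the finitely many compact sets
$\clos W^u(v)$, and hence a homeomorphism. It preserves hemispheres by
\eqref{hemi}. It then preserves the cones $B^k$ over their unions
$\Sigma^{k-1}$.
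\end{proof}

\section{Descendants and boundary neighbors}\label{sec5}

In this section we prove the connection rule \eqref{wolf} and the index
recursion \eqref{reci}. From here on we use \eqref{diss}.

Bounded entire solutions satisfy $|u|\le R_0$, by the maximum principle. They
satisfy $|u_x|\le R_1$, where $R_1\ge R_0$ depends only on the bounds in
\eqref{diss} for $|u|\le R_0$. Let $\kappa$ be smooth, bounded and
nondecreasing, with $|\kappa(s)|\le|s|$, and with $\kappa(s)=s$ for
$|s|\le R_1+1$. Then $f(\omega,x,\kappa(u),\kappa(p))$ obeys the same bounds,
and so has the same attractor. We may therefore assume that $f$, $f_u$ and
$f_p$ are bounded.

\begin{thm}\label{connect}
If no equilibrium blocks the distinct equilibria $v,w$, then $v\leadsto w$ or
$w\leadsto v$. Consequently \eqref{wolf} holds for \eqref{pde}.
\end{thm}

\begin{proof}
The second claim follows from the first, by \eqref{index} and \eqref{drop}.
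For the first, we may assume $z(w-v)=m_+$. Fix $\omega$, and let
$x_1,\ldots,x_m$ be the zeros of $w(\omega)-v(\omega)$. They are simple, so
that
\[
w(\omega)-v(\omega)=e(x)\,q_*(\cos\pi x),\qquad
q_*(\xi):=\prod_{l=1}^m(\xi-\cos\pi x_l),
\]
with a positive function $e\in X$. For a polynomial $q$ of degree at most $m$,
let $u_q$ be the forward solution with initial value
$v(\omega)+e(x)\,q(\cos\pi x)$. The polynomials $0$ and $q_*$ produce $v$ and
$w$.

Fix $T>0$. Let $E(q)\in\R^{m+1}$ list the values of $u_q(T)-v(T)$ at $x=0$ and
at the $m$ zeros of $w(T)-v(T)$. By (Z), the difference of two distinct
solutions $u_q$ has at most $m$ zeros at time $T$. So $E$ is injective. By
invariance of domain it is a homeomorphism onto an open set.

Suppose $E(q)=sE(q_*)$ with $0<s<1$. At time $T$, both $u_q-v$ and $w-u_q$
have $m$ zeros and are positive at $x=0$. By (Z),
\begin{equation}\label{between}
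z(u_q-v)=z(w-u_q)=m_+\qquad\text{for }0<t<T,
\end{equation}
and both differences have $m$ sign changes initially. Thus each of $q$ and
$q_*-q$ has $m$ roots in $(-1,1)$, and is positive at $\xi=1$. Their leading
coefficients are positive and add up to $1$. This bounds $q$, independently of
$s$ and $T$.

The set of $s\in[0,1]$ with $sE(q_*)$ in the image of $E$ is therefore open
and closed. We obtain a path of polynomials from $0$ to $q_*$, whose interior
points satisfy \eqref{between}. Choose $q$ on this path such that
$u_q(T/2,0)$ is the mean of $v(T/2,0)$ and $w(T/2,0)$. Shift time by $T/2$,
and let $T\to\infty$. A limit $u\in\A$ differs from $v$ and $w$, and (L) gives
\[
z[u-v]=z[w-u]=m_+ .
\]
Any limit equilibrium of $u$ other than $v,w$ would block $v,w$. Hence $u$ is
a heteroclinic orbit between $v$ and $w$.
\end{proof}

We now turn to descendants. Let $n=i(v)\ge1$, and prescribe any signs
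$s_0,\ldots,s_{n-1}$. Then there is a staircase of equilibria
\begin{equation}\label{stair}
v^{n-1}\leadsto\ldots\leadsto v^1\leadsto v^0,\qquad
v^j\subseteq\Sigma^j_{s_j}(v),\qquad i(v^j)=j .
\end{equation}
Indeed, $\Sigma^0_{s_0}$ contains an equilibrium $v^0$. By theorem
\ref{hemithm}, $v^{j-1}$ lies in $\clos\Sigma^j_{s_j}$. By \eqref{hemi}, it
lies in $\partial W^u(v^j)$ for some equilibrium $v^j$ in $\Sigma^j_{s_j}$. So
$v^j\leadsto v^{j-1}$. The indices $i(v^j)$ increase strictly with $j$, and
$i(v^j)\le j$ by \eqref{index}. Hence $i(v^j)=j$.

The next proof uses the pigeon hole argument of \cite[theorem 3.1]{firo22}. In
that paper, boundary neighbors are known in advance to have adjacent Morse
indices, by \eqref{reci}. Here adjacency is the conclusion.

\begin{thm}\label{neighbor}
Let $v,w$ be neighbors in the order $h_0$, labeled such that $i(v)\ge i(w)$.
Then $v\leadsto w$, and
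\[
i(w)=z(v-w)=i(v)-1 .
\]
Moreover $w$ is the first descendant $v^{i(v)-1}$ of $v$, for an alternating
sign sequence.
\end{thm}

\begin{proof}
Neighbors cannot be blocked, so that $v\leadsto w$. By the symmetry
$u\mapsto-u$ we may assume $z(w-v)=m_+$. Then $m<n:=i(v)$. Choose the
staircase \eqref{stair} with $s_j=(-1)^{m-j}$ for $j\le m$, and $s_j=+$ for
$j>m$.

Suppose $w\ne v^m$. Then $w$ differs from all $v^j$. Since $w$ is the
successor of $v$, the descendants with $s_j=+$ lie above $w$ at $x=0$. Those
with $s_j=-$ lie below $w$, as does $v$. Each connection in
$v\leadsto v^m\leadsto\ldots\leadsto v^0$ therefore crosses $w$ at $x=0$. The
dropping rule \eqref{drop} gives
\[
m=z(v-w)>z(v^m-w)>\ldots>z(v^0-w)\ge0 .
\]
This places $m+1$ distinct integers in $\{0,\ldots,m-1\}$. Hence $w=v^m$ and
$i(w)=m$.

Suppose next that $m<n-1$. Then $w$ lies between $v$ and $v^{m+1}$ at $x=0$.
By \eqref{drop}, $z(v^{m+1}-w)<m=i(w)$. This contradicts \eqref{index} for
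$v^{m+1}\leadsto w$. So $m=n-1$.
\end{proof}

\begin{cor}\label{morse}
We have $i_1=i_N=0$, the number $N$ is odd, and \eqref{reci} holds for
$\sigma=\sigma_f$.
\end{cor}

\begin{proof}
An unstable equilibrium has equilibria below and above it, in $\Sigma^0_\pm$.
So $i_1=i_N=0$. By theorem \ref{neighbor}, $i_{k+1}=i_k\pm1$. Hence $i_k$ has
the parity of $k+1$, and $N$ is odd. The difference $h_0(k+1)-h_0(k)$ is
positive at $x=0$, and has $\min\{i_k,i_{k+1}\}$ simple zeros. Its sign at
$x=1$ is therefore $(-1)^{k+1}(i_{k+1}-i_k)$. This is \eqref{reci}.
\end{proof}

\section{The meander}\label{sec6}

In this section we prove \eqref{recz} and the meander property, and complete
the proof of theorem \ref{main}. We need an intermediate value property of
zero numbers. In the autonomous case it follows from continuity of the
shooting curve. As a substitute, we close up a long time interval periodically
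and release the boundary condition at $x=1$.

\begin{lem}\label{ivt}
Let $a,b,w$ be distinct equilibria, with $a,b$ on the same side of $w$ at
$x=0$. Let the integer $l$ lie strictly between $z(a-w)$ and $z(b-w)$. Then
there is an equilibrium $c$, strictly between $a$ and $b$ at $x=0$, with
$z(c-w)=l$.
\end{lem}

\begin{proof}
\emph{Step 1: Closing up.}
Fix $\omega$, and let $T\to\infty$ along a sequence with
$\omega\cdot T\to\omega$. Choose a smooth $\vartheta:[0,1]\to[0,1]$ which
equals $0$ near $0$, and $1$ near $1$. For a function $F$ of time, define the
$T$-periodic function $\hat F$ by
\[
\hat F(t):=\vartheta(t)F(t)+(1-\vartheta(t))F(t+T)\ \text{ on }[0,1],\qquad
\hat F:=F\ \text{ on }[1,T].
\]
Apply this to $f(\omega\cdot t,\cdot)$, and to $v(\omega\cdot t)$ for
$v\in\{a,b,w\}$. The residuals
\[
r_v:=\hat v_t-\hat v_{xx}-\hat f(t,x,\hat v,\hat v_x)
\]
are H\"older continuous, are bounded independently of $T$, and vanish for
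$1\le t\le T$. Differences of equilibria have simple zeros, and
$\hat v(t)-v(\omega\cdot t)\to0$ in $X$, uniformly on $[0,T]$. For large $T$,
the three points $(\hat v,\hat v_x)(t,x)\in\R^2$ therefore keep a fixed
positive distance from each other. Take a smooth function $\mu$ on $\R^2$ with
small support and $\mu(0)=1$. Put
\[
f_T:=\hat f+\sum_{v\in\{a,b,w\}}r_v(t,x)\,\mu(u-\hat v,\,p-\hat v_x).
\]
Then $f_T$ is $T$-periodic, H\"older continuous, Lipschitz in $(u,p)$, and
bounded independently of $T$. It equals $f(\omega\cdot t,\cdot)$ for
$1\le t\le T$. The functions $\hat a,\hat b,\hat w$ solve its Neumann problem.

\emph{Step 2: Periodic solutions with constant flux.}
Given $\alpha\in\R$, we seek a $T$-periodic function $U$ and a constant
$\beta$ with
\begin{equation}\label{flux}
\begin{gathered}
U_t=U_{xx}+f_T(t,x,U,U_x),\\
U_x(t,0)=0,\qquad U_x(t,1)=\beta,\qquad U(0,0)=\alpha .
\end{gathered}
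\end{equation}
First replace $f_T$ by a given continuous $T$-periodic function $F(t,x)$.
Write $U=\beta x^2/2+V$. Then $V_t=V_{xx}+F+\beta$, with Neumann conditions.
This equation has a periodic solution precisely if $-\beta$ is the mean of
$F$. The solution is unique up to a constant, which is fixed by $\alpha$.
Exponential decay of the nonconstant modes gives
\begin{equation}\label{grad}
\sup|U_x|\le C\sup|F|,
\end{equation}
with $C$ independent of $T$. The map $F\mapsto(U,U_x)$ is continuous and
compact in the sup norm. Since $f_T$ is bounded, Schauder's fixed point
theorem solves \eqref{flux}. By parabolic regularity the solution is
classical.

Let $\varphi\not\equiv0$ be the difference of two solutions, for any values of
$\alpha$. We claim that $\varphi(t)$ never has a multiple zero. Its flux
$\beta':=\varphi_x(t,1)$ is constant. If $\beta'=0$, the claim follows from
(Z) and periodicity. If $\beta'\ne0$, extend $\varphi$ by its tangent lines:
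\[
\varphi(t,x):=\varphi(t,1)+\beta'(x-1),\qquad 1\le x\le L .
\]
The extension is $C^1$ in $x$. For $x>1$ it solves \eqref{lin}, with $c_0=0$
and the bounded coefficient $c_1=\varphi_t(t,1)/\beta'$. For large $L$ it
never vanishes at $x=L$. Again (Z) and periodicity prove the claim.

In particular $\varphi(t,0)$ never vanishes. So the solution $U_\alpha$ of
\eqref{flux} is unique, and $U_\alpha(t,0)$ increases strictly with $\alpha$,
for every $t$. By uniqueness and compactness, $U_\alpha(0)\in C^1[0,1]$
depends continuously on $\alpha$.

\emph{Step 3: An intermediate angle.}
Let $\alpha$ run from $\hat a(0,0)$ to $\hat b(0,0)$. It avoids
$\hat w(0,0)$. For $\varphi:=U_\alpha(0)-\hat w(0)$, the vector
$(\varphi,\varphi_x)$ therefore never vanishes. Its total clockwise rotation
over $0\le x\le1$ is continuous in $\alpha$. The vector starts on the
horizontal axis, and can cross the vertical axis only clockwise. Hence the
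rotation is a multiple of $\pi$ precisely if $\beta=0$, and it then equals
$\pi z(\varphi)$. At the two ends it is $\pi z(a-w)$ and $\pi z(b-w)$.

Some intermediate solution $U$ thus has $\beta=0$ and $z[U-\hat w]=l$. It lies
between $\hat a$ and $\hat b$ at $x=0$, at all times. By \eqref{grad} it is
bounded in $X$, independently of $T$. For $1\le t\le T$ it solves \eqref{pde}.

Shift time by $T/2$, and pass to a limit $u\in\A$. At $x=0$ it stays weakly
between $a$ and $b$, and so does its forward limit $c$. Hence both differ from
$w$. By (L) we have $z[u-w]=l$ and $z(c-w)=l$. This also shows $c\ne a,b$.
\end{proof}

\begin{proof}[Proof of theorem \ref{main}]
Part (i) is contained in proposition \ref{equi}. For part (ii), the connection
rule and \eqref{reci} have been proved in theorem \ref{connect} and
corollaries \ref{glue} and \ref{morse}. Since Morse indices are nonnegative,
$\sigma=\sigma_f$ is Morse.

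The solution with initial value $-R_0$ stays below all equilibria, by the
comparison principle. Its forward limit set contains an equilibrium, which
then lies below all others. Hence $\sigma(1)=1$ and $z_{1l}=0$. Similarly
$\sigma(N)=N$. So $\sigma$ is dissipative.

Let $a\leadsto b$ be neighbors in $h_0$, and let $w$ be any third equilibrium.
By \eqref{drop} and lemma \ref{ivt}, the difference $z(a-w)-z(b-w)$ is $0$ or
$1$. Its parity is determined by the signs at $x=1$, because $a$ and $b$ lie
on the same side of $w$ at $x=0$. Thus
\begin{equation}\label{jump}
z(a-w)-z(b-w)=
\begin{cases}
1&\text{if $w$ lies between $a$ and $b$ at $x=1$,}\\
0&\text{otherwise.}
\end{cases}
\end{equation}
In other words, $z_{k+1,l}-z_{kl}$ equals $i_{k+1}-i_k$ if $\sigma^{-1}(l)$
lies between $\sigma^{-1}(k)$ and $\sigma^{-1}(k+1)$, and vanishes otherwise.
With \eqref{reci}, this is \eqref{recz}.

For the meander property, orient each half-circle from its higher to its lower
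Morse index. By \eqref{reci}, all upper half-circles point left and all lower
ones point right. Suppose that two of them cross, and belong to the
connections $a\leadsto b$ and $c\leadsto d$. After exchanging the two pairs if
necessary, the order at $x=1$ is $a,c,b,d$ or its reverse. Then \eqref{jump}
gives both
\[
z(a-c)=z(b-c)+1=z(b-d)+2\qquad\text{and}\qquad z(a-c)=z(a-d)=z(b-d).
\]
This contradiction proves (ii).

For part (iii), the realization theorem of \cite{firo99} provides $g$ with
$\sigma_g=\sigma_f$. Take any such $g$, and regard \eqref{aut} as an equation
over $\Omega$. Its attractor is $\Omega\times\A_g$. Its minimal sets are the
hyperbolic sets $\Omega\times\{v\}$, for the equilibria $v$ of $g$. So it
satisfies the assumptions of section \ref{sec2}. Match the equilibria of $f$
and $g$ by their positions in $h_0$. Both equations obey
\eqref{reci}--\eqref{wolf}. The matching therefore preserves Morse indices,
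signed zero numbers and connections. Corollary \ref{glue}(ii) provides $H$.
\end{proof}

\section{Discussion}\label{sec7}

We close with some consequences of theorem \ref{main}, and with its limits.

The topological results on Sturm attractors now carry over to hyperbolic
forced equations. Each fiber $\A_\omega$, which is the pullback attractor at
$\omega$, is a regular cell complex, by \cite{firo15}. Its signed hemispheres
do not depend on $\omega$, and they determine $\sigma_f$ by \cite{firo22}. Two
equations over $\Omega$ with the same permutation have conjugate attractors,
however differently they depend on $\omega$.

Nonexistence results carry over as well. The signed octahedron with antipodal
poles, from \cite[section 5]{firo22}, is instructive. Its descendants define
two total orders, and their permutation is dissipative and Morse. So it is
compatible with the index recursion of section \ref{sec5}. But the permutation
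is not a meander. This is why section \ref{sec6} is needed. By theorem
\ref{main}, no hyperbolic equation \eqref{pde} realizes that complex.

The conjugacy cannot be bi-Lipschitz, in general. Consider $f=a(t)u-u^3$ with
smooth almost periodic $a$ and $1\le a\le2$. Since $a<\pi^2$, the attractor
consists of spatially constant solutions. There are three minimal sets, all
hyperbolic. Solutions leave $u=0$ at the rate $\exp\int_0^ta$. Suppose that
$a$ minus its mean has an unbounded primitive. Then this rate is not
comparable to any pure exponential, unlike the rate at an autonomous saddle.
The topological conjugacy exists nevertheless, without any small divisor
condition.

Hyperbolicity cannot be omitted. Almost periodic forcing can produce minimal
sets which are not graphs over $\Omega$ \cite{shyi98}, whereas all minimal
sets of $\Omega\times\A_g$ are graphs. Periodic boundary conditions also
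behave differently: there, periodic forcing can produce chaotic dynamics
\cite{safi92}.

We have only treated Neumann conditions and minimal base flows. Minimality
entered in proposition \ref{equi}, lemma \ref{fast} and lemma \ref{ivt}. Over
a general base, hyperbolic solutions may cross at the boundary during a
transient, so that the past and the future carry different permutations. We
leave open which pairs of Sturm permutations can be joined in this way.

\end{document}
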